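\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{When Does Natural Selection Eliminate Genetic Diversity?\\[0.5em]
\large The Conjecture of Haploid Genetics Holds for Two Loci and Fails for Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is widely believed that constant selection cannot maintain genetic diversity in a haploid population. Mehta, Panageas and Piliouras \cite{MPP} proved this for two genes whose alleles are reshuffled independently in every generation. In that case evolution is discrete replicator dynamics on a coordination game.

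We settle the conjecture in the exact selection--recombination model, where genes can be correlated. For two loci it is true, for all numbers of alleles, all positive recombination rates and all strengths of selection. Every orbit converges, and under the genericity assumption of \cite{MPP} almost every orbit converges to a single genotype. For three or more loci it is false. For \emph{every} recombination scheme in which no two loci are completely linked, an open set of fitness landscapes has an asymptotically stable polymorphic equilibrium. Three alleles per locus always suffice. Two suffice for four unlinked loci, and for three loci whose recombination fractions are not all equal.
\end{abstract}

\section{Introduction}

Can natural selection, acting alone in a fixed environment, keep a population diverse? In diploids it can, because a heterozygote may be fitter than both homozygotes. Haploids have no heterozygotes, and the accepted view is that one genotype eventually takes over. Barton, Novak and Paix\~ao \cite{BNP} recorded this belief and noted that it seemed to lack a proof. We call it the \emph{haploid conjecture}: for generic constant fitnesses, selection and recombination admit no stable polymorphic equilibrium.

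Game theory supplied a proof in an important special case. Chastain et al.\ \cite{CLPV} observed that under weak selection the allele frequencies approximately follow a multiplicative weights update, in a coordination game whose players are the genes. Mehta, Panageas and Piliouras \cite{MPP} showed that with two players this update converges from almost every starting point to a weakly stable Nash equilibrium. That equilibrium is pure when the entries in each row and column of the fitness matrix are distinct.

The game describes a population in \emph{linkage equilibrium}, where alleles at different loci are independent. Selection creates correlations between loci and recombination removes them only gradually, so the exact dynamics do not preserve independence \cite{MP}. Novak and Barton \cite{NB} extended the elimination of diversity to any number of loci, again in linkage equilibrium. For strong correlations they offered numerical evidence. In this paper we make no independence assumption.

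\medskip
\noindent\textbf{Our results.} The conjecture holds for two loci and fails from three loci on.

\begin{itemize}
\item \emph{Two loci} (Theorems \ref{thm:conv} and \ref{thm:two}). For every positive fitness matrix and every recombination fraction $r\in(0,1]$, every orbit converges. Almost every orbit converges to a weakly stable Nash equilibrium, which is pure under the genericity assumption of \cite{MPP}. The main theorem of \cite{MPP} is the endpoint $r=1$, while the biological range is $r\le 1/2$. The proof also covers discrete replicator dynamics with any number of players.

\item \emph{Three or more loci} (Theorem \ref{thm:three}). For every recombination scheme without complete linkage, there is an open set of fitness landscapes with an asymptotically stable polymorphism. The set of landscapes and the region of attraction are both open, so neither a genericity assumption nor the removal of a null set can save the conjecture.
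\end{itemize}

The difficulty with two loci is that mean fitness can decrease. We replace it by a new potential function, defined implicitly through a relative entropy, and combine this with the \L{}ojasiewicz inequality. For three loci we choose the equilibrium first and read the fitnesses off it. The Jacobian then becomes a conditional expectation over the parents of a given child. When some alleles are rare it reduces to a small matrix whose eigenvalues we can place by hand.

\medskip
\noindent\textbf{Biological Interpretation.} Suppose that two rare alleles $A$ and $B$ are beneficial together, especially in the presence of an allele $X$ at a third locus. Recombination keeps breaking $AB$ into carriers of $A$ alone and carriers of $B$ alone. If $X$ is harmful in carriers of $B$ alone, then a rise in $X$ raises $AB$, which raises $B$, which lowers $X$. This is a negative feedback loop, although all fitnesses are constant. Carriers of $A$ alone respond more slowly and favor $X$, and their delayed effect damps the oscillation. Selection need not be strong for this to work: in one of our examples it is of the order of the smallest recombination fraction (Remark \ref{rem:weak}).

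\section{Related work}

\noindent\textbf{Haploid population genetics.} Two loci with two alleles each were studied in \cite{Feldman,BBH}. Pontz and Feldman \cite{PF} obtained partial results for two multiallelic loci. Kirzhner and Lyubich \cite{KL} proved convergence for additive haploid selection. Nagylaki, Hofbauer and Brunovsk\'y \cite{NHB} proved convergence under a hyperbolicity assumption when recombination is fixed and selection is sufficiently weak. Our examples lie outside that regime. In diploids, two loci already allow cycling \cite{Akin}. The device of choosing an equilibrium first and solving for the fitnesses was used in a diploid model by Hastings \cite{Hastings}.

\medskip
\noindent\textbf{Multiplicative weights and games.} Pointwise convergence in \cite{MPP} rests on a theorem of Losert and Akin \cite{LA}. Weak stability is due to Kleinberg, Piliouras and Tardos \cite{KPT}. Panageas, Piliouras and Wang \cite{PPW} treat many players, with small step sizes and, for convergence, isolated stationary points. Our passage from linear instability to a null set of initial conditions follows the plan of \cite{KPT,MPP}.

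Edhan, Hellman and Nehama \cite{EHN} announce monomorphic convergence of haploid sexual populations even under linkage, by way of the Baum--Eagon theorem. This description is based on their abstract; we have not checked their argument and do not use it. For two loci their announcement overlaps with the generic case of Theorem \ref{thm:two}. For three or more loci, Theorem \ref{thm:three} shows that such a conclusion cannot hold in the model \eqref{eq:T} below.

\medskip
\noindent\textbf{Optimization.} Lemma \ref{lem:step} is in the spirit of the free energy view of the EM algorithm \cite{NH}. Deducing convergence of iterates from the \L{}ojasiewicz inequality is a standard method \cite{AMA}, applied recently to continuous-time Euclidean learning dynamics in potential games \cite{APPS}.

\section{Preliminaries}

\noindent\textbf{Notations:} Products and quotients of functions on a finite set are taken pointwise. A sum without an index runs over all genotypes. A matrix is \emph{Hurwitz} if all its eigenvalues have negative real part.

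\subsection{Selection and recombination}

There are $L$ loci, with finite sets of alleles $S_1,\dots,S_L$. The set of genotypes is $G=\prod_i S_i$, and $\Delta$ is the simplex of distributions on $G$. For $q\in\Delta$ we write $q_I$ for the marginal on a set $I$ of loci, and $\pi(q)=q_1\otimes\dots\otimes q_L$. A locus is \emph{polymorphic} in $q$ if at least two of its alleles are present. A \emph{fitness landscape} is a function $w:G\to(0,\infty)$.

A \emph{recombination scheme} is the law of a random set $I$ of loci such that $I$ and its complement $I^c$ have the same law. A child has two independent parents drawn from $q$. It takes the loci in $I$ from its mother and the others from its father. One generation is the map
\begin{equation}\label{eq:T}
T(q)=\frac{w\,R(q)}{\sum w\,R(q)},\qquad R(q)=\EE\,[\,q_I\otimes q_{I^c}\,].
\end{equation}
Here the population is counted after selection. Counting it before selection gives a conjugate map.

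The \emph{recombination fraction} $r_{ij}$ is the probability that loci $i$ and $j$ come from different parents. Loci with $r_{ij}=0$ are \emph{completely linked} and behave as a single locus. The loci are \emph{unlinked} if $I$ is uniformly distributed.

For $L=2$ every scheme has the form
\begin{equation}\label{eq:R}
R(q)=(1-r)\,q+r\,\pi(q),\qquad r=r_{12}.
\end{equation}
For $L\ge3$, formula \eqref{eq:R} defines a different model, in which a fraction $r$ of the children draw each allele from a separate parent. Sections \ref{sec:conv} and \ref{sec:pure} treat \eqref{eq:R} for all $L$, since this costs nothing extra.

\subsection{Coordination games}

The landscape $w$ defines a game in which locus $i$ chooses an allele from $S_i$ and all players receive $w$. When $r=1$ in \eqref{eq:R}, the marginals of $q$ follow discrete replicator dynamics in this game. For $L=2$ this is the system of \cite{MPP}. A Nash equilibrium is \emph{weakly stable} if fixing one player to any strategy in her support leaves each other player indifferent among the strategies in his support.

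\subsection{Two classical tools}

\begin{thm}[\L{}ojasiewicz \cite{Loj}]\label{thm:loj}
Let $F$ be a real-analytic function on a compact real-analytic Riemannian manifold, and let $v\in\Real$. There are $\omega\in[1/2,1)$ and $C,\epsilon>0$ such that $|F-v|^{\omega}\le C\|\nabla F\|$ wherever $|F-v|<\epsilon$.
\end{thm}

This is the usual local inequality, applied to a finite cover of the level set $\{F=v\}$.

\begin{thm}[{\cite[Chapter II, \S\S 2 and 5]{Kato}}]\label{thm:kato}
Let $J(\delta)=J_0+\delta J_1+O(\delta^2)$ be an analytic family of matrices. Let $1$ be a semisimple eigenvalue of $J_0$, with spectral projection $\Pi$. The eigenvalues of $J(\delta)$ that tend to $1$ as $\delta\to0$ are $1+\delta\nu+o(\delta)$, where $\nu$ runs over the eigenvalues of $\Pi J_1$ on the range of $\Pi$.
\end{thm}

\section{A Potential Function and Pointwise Convergence}\label{sec:conv}

In this section and the next, $R$ is given by \eqref{eq:R} with $r\in(0,1]$. Put $\lambda_0=(1-r)\max w$. For $\lambda>\lambda_0$ and $q>0$ define
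\[
W_\lambda=\frac{r\,w}{\lambda-(1-r)w},\qquad
\Phi_\lambda(q)=\sum q\log\frac{W_\lambda\,\pi(q)}{q},\qquad
P_\lambda(x)=\sum_g W_\lambda(g)\prod_i x_i(g_i).
\]
Thus $P_\lambda$ is the expected payoff of the mixed profile $x$ in the coordination game $W_\lambda$.

For positive functions $u,v$ on $G$ let $D(u,v)=\sum\big(u\log(u/v)-u+v\big)$. Each summand is convex in $u$, vanishes at $u=v$, and is at least $(\sqrt u-\sqrt v)^2$. If $x$ is the tuple of marginals of $q$, then
\begin{equation}\label{eq:split}
\Phi_\lambda(q)=P_\lambda(x)-1-D\big(q,W_\lambda\pi(q)\big).
\end{equation}

\begin{lem}\label{lem:step}
Let $q>0$ and $\lambda>\lambda_0$. Put $v=W_\lambda\pi(q)$, $c=1-\lambda_0/\lambda$ and $z=\lambda^{-1}\sum wR(q)$. Then
\[
z\,\Phi_\lambda(T(q))\ge\Phi_\lambda(q)+c\,D(q,v)
\qquad\text{and}\qquad
|z-1|+\|T(q)-q\|_1\le3\,\|q-v\|_1 .
\]
\end{lem}

\begin{proof}
Let $\theta=(1-r)w/\lambda$, so that $0\le\theta\le1-c$ and $(1-\theta)W_\lambda=rw/\lambda$. Then
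\begin{equation}\label{eq:convex}
\tilde q:=z\,T(q)=\theta\,q+(1-\theta)\,v .
\end{equation}
Hence $\|\tilde q-q\|_1\le\|q-v\|_1$. The second claim follows, because $\|T(q)-\tilde q\|_1=|z-1|\le\|\tilde q-q\|_1$.

Write $q'=T(q)$. The quantity $\sum q'\log\big(\pi(q')/\pi(q)\big)$ is a sum of relative entropies of marginals, so it is nonnegative. Therefore
\[
z\,\Phi_\lambda(q')\ \ge\ z\sum q'\log\frac{v}{q'}\ =\ \sum v-D(\tilde q,v)+(z\log z-z).
\]
We have $z\log z-z\ge-1$ and $\sum v=P_\lambda(x)$. By \eqref{eq:convex} and convexity, $D(\tilde q,v)\le(1-c)D(q,v)$. Now apply \eqref{eq:split}.
\end{proof}

\begin{lem}\label{lem:pot}
For $q>0$ the equation $\Phi_\lambda(q)=0$ has a unique solution $\lambda(q)$ in $(\lambda_0,\infty)$. It satisfies $\lambda(q)\le\lambda(T(q))\le\max w$.
\end{lem}

\begin{proof}
The function $\lambda\mapsto\Phi_\lambda(q)$ is continuous and strictly decreasing, and it tends to $+\infty$ as $\lambda\downarrow\lambda_0$. At $\lambda=\max w$ we have $W_\lambda\le1$, so $\Phi_\lambda(q)\le-D(q,\pi(q))\le0$. This gives existence, uniqueness and the upper bound. Lemma \ref{lem:step} with $\lambda=\lambda(q)$ gives $\Phi_{\lambda(q)}(T(q))\ge0$, which is the monotonicity.
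\end{proof}

\begin{thm}\label{thm:conv}
Let $R$ be given by \eqref{eq:R} with $r\in(0,1]$. For every $L$ and every fitness landscape, every orbit $q^t=T^t(q^0)$ converges to a fixed point $q^*$. If $q^0>0$, then $\sum wR(q^*)=\lim_t\lambda(q^t)>\lambda_0$.
\end{thm}

\begin{proof}
After one step the support of the orbit is a product of sets of alleles, and it never changes again. Discarding the absent alleles, we may assume $q^0>0$.

By Lemma \ref{lem:pot}, $\lambda(q^t)$ increases to a limit $\lambda>\lambda_0$. Fix this $\lambda$ and drop it from the notation. Let $x^t$ be the marginals of $q^t$, and put
\[
v^t=W\pi(q^t),\qquad e_t=-\Phi(q^t),\qquad D_t=D(q^t,v^t).
\]
Below, $C$ denotes positive constants independent of $t$. We have $0\le e_t\le\max_g\log(W_{\lambda(q^t)}/W)\to0$. Lemma \ref{lem:step} reads
\begin{equation}\label{eq:desc}
z_t\,e_{t+1}\le e_t-c\,D_t ,
\end{equation}
so $D_t\to0$. By Cauchy--Schwarz, $\|q^t-v^t\|_1\le C\|\sqrt{q^t}-\sqrt{v^t}\|_2\le C\sqrt{D_t}$. Hence
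\begin{equation}\label{eq:len}
|z_t-1|+\|q^{t+1}-q^t\|_1\le C\sqrt{D_t}.
\end{equation}

Substitute $x_i(a)=s_{ia}^2$, so that $P$ becomes a polynomial $F(s)$ on a product of unit spheres. Write $P_{ia}=\partial P/\partial x_i(a)$. Then $0\le P_{ia}\le\max W$ and $\sum_a x_i(a)P_{ia}=P$. The gradient along the spheres satisfies
\[
\|\nabla F\|^2=4\sum_{i,a}x_i(a)(P_{ia}-P)^2\le4\sum_{i,a}x_i(a)(P_{ia}-1)^2\le C\sum_{i,a}\Big(\sqrt{x_i(a)P_{ia}}-\sqrt{x_i(a)}\Big)^2 .
\]
At $x=x^t$, the numbers $x_i(a)P_{ia}$ and $x_i(a)$ are the marginals of $v^t$ and $q^t$. By Cauchy--Schwarz, taking marginals does not increase $\|\sqrt{v^t}-\sqrt{q^t}\|_2$. So $\|\nabla F\|^2\le CD_t$ at this point.

By \eqref{eq:split}, $e_t=1-P(x^t)+D_t$, and in particular $P(x^t)\to1$. Theorem \ref{thm:loj} now gives, for large $t$,
\begin{equation}\label{eq:loj}
e_t^{\omega}\le|1-P(x^t)|^\omega+D_t^\omega\le C\sqrt{D_t}.
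\end{equation}
By \eqref{eq:len} and \eqref{eq:loj}, $|z_t-1|\,e_t\le Ce_t^{1-\omega}D_t\le cD_t/2$ for large $t$. Then \eqref{eq:desc} gives
\[
z_t(e_t-e_{t+1})\ge cD_t-|z_t-1|\,e_t\ge cD_t/2 .
\]
If some $e_t$ is zero, then $D_t=0$ and the orbit is constant from then on. Otherwise concavity and \eqref{eq:loj} give, for large $t$,
\[
e_t^{1-\omega}-e_{t+1}^{1-\omega}\ge(1-\omega)\,e_t^{-\omega}(e_t-e_{t+1})\ge\sqrt{D_t}/C .
\]
So $\sum_t\sqrt{D_t}<\infty$, and the orbit converges by \eqref{eq:len}. The limit is fixed because $T$ is continuous. Finally, $z_t\to1$ says that $\sum wR(q^*)=\lambda$.
\end{proof}

\section{Convergence to Pure NE Almost Always}\label{sec:pure}

We now identify the limit. A fixed point is \emph{linearly unstable} if the Jacobian of $T$, taken along the affine hull of $\Delta$, has an eigenvalue of modulus greater than one there.

\begin{lem}\label{lem:nash}
If $q^0>0$ and the limit $q^*$ is a product distribution, then its marginals $x^*$ form a Nash equilibrium of the game $w$.
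\end{lem}

\begin{proof}
Keep the notation of the last two proofs. Fix an allele $a$ at locus $i$, and let $u_t$ be the sum of $q^t(g)/(1-\theta(g))$ over all $g$ with $g_i=a$. Then $0<c\,u_t\le x_i^t(a)\le1$, and \eqref{eq:convex} gives
\[
z_t\,u_{t+1}=u_t+x_i^t(a)\big(P_{ia}(x^t)-1\big).
\]
Since $z_t\to1$, the inequality $P_{ia}(x^*)>1$ would make $u_t$ grow geometrically. So $P_{ia}(x^*)\le1$.

Now $W$ is an increasing convex function of $w$ that equals $1$ at $w=\lambda$. By Jensen's inequality, the payoff of $a$ against $x^*$ in the game $w$ is at most $\lambda$. The payoff of $x^*$ itself is $\sum w\,\pi(q^*)=\sum wR(q^*)=\lambda$.
\end{proof}

\begin{lem}\label{lem:unstable}
A fixed point $q$ under which some two loci are dependent is linearly unstable.
\end{lem}

\begin{proof}
The support of $q$ is a product set, and the corresponding face of $\Delta$ is invariant. It suffices to find the eigenvalue within this face. In $L^2(q)$ let $\EE_0$ be the expectation and $\EE_i$ the conditional expectation given the allele at locus $i$. The operator
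\[
H=\sum_{i=1}^L(\EE_i-\EE_0)-(\mathrm{Id}-\EE_0)
\]
is self-adjoint and vanishes on constants. Put $b=r\pi(q)/R(q)>0$.

Replace $q$ by $q(1+\epsilon f)$ with $\EE_0f=0$. To first order, this multiplies $R(q)$ by
\[
1+\epsilon\Big((1-b)f+b\sum_i\EE_if\Big)=1+\epsilon(f+bHf).
\]
Selection and normalization only subtract a constant from $f+bHf$. So the Jacobian is the map induced by $\mathrm{Id}+bH$ on functions modulo constants.

Suppose that loci $i$ and $j$ are dependent. Choose functions $f_i(g_i)$ and $f_j(g_j)$ with mean $0$, variance $1$ and covariance $\kappa>0$, and let $f=f_i+f_j$. Then $\|f\|^2=2(1+\kappa)$ and $\|\EE_if\|\ge\ip{f}{f_i}=1+\kappa$. The same bound holds for $j$. Hence $\ip{f}{Hf}\ge2\kappa(1+\kappa)>0$.

The self-adjoint operator $b^{1/2}Hb^{1/2}$ therefore has a positive eigenvalue, and so does the similar operator $bH$. The eigenvector of $bH$ is not constant, so the Jacobian has an eigenvalue greater than one.
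\end{proof}

The next theorem is proved in Appendix \ref{app:zero}.

\begin{thm}\label{thm:zero}
The initial conditions in $\Delta$ whose orbits converge to a linearly unstable fixed point form a set of measure zero.
\end{thm}

\begin{thm}\label{thm:two}
Let $R$ be given by \eqref{eq:R} with $r\in(0,1]$.
\begin{enumerate}
\item[(a)] Let $L=2$ and let $w$ be any fitness landscape. Almost every orbit converges to a product distribution whose marginals form a weakly stable Nash equilibrium, with payoff greater than $(1-r)\max w$. If the entries in each row and each column of $w$ are distinct, this limit is a single genotype and a strict Nash equilibrium.
\item[(b)] For every $L$ and almost every $w$, almost every orbit converges to a single genotype. This genotype is a strict Nash equilibrium with fitness greater than $(1-r)\max w$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorems \ref{thm:conv} and \ref{thm:zero} and Lemma \ref{lem:unstable}, almost every orbit starts at some $q^0>0$ and converges to a fixed point $q^*$ with pairwise independent loci. Let $U$ be the support of $q^*$, which is a product set. On $U$ we have $w=\lambda q^*/R(q^*)$, where $\lambda>\lambda_0$.

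(a) Here $q^*$ is a product, so $R(q^*)=q^*$ and $w=\lambda$ on $U$. By Lemma \ref{lem:nash} the marginals form a Nash equilibrium. It is weakly stable because $w$ is constant on $U$. Under the distinctness assumption, $U$ is a single point and the equilibrium is strict.

(b) Discard the null set of landscapes in which two genotypes have equal fitness. Then $q^*$ cannot have exactly one polymorphic locus, since it would be a product and $w$ would be constant on $U$.

Now fix a product set $U$ with at least two polymorphic loci. The pairwise independent distributions form a proper algebraic subset of the open face with support $U$. The map $(\lambda,q)\mapsto\lambda q/R(q)\in\Real^U$ is smooth between manifolds of dimension $|U|$, so it sends null sets to null sets. Hence only a null set of landscapes admits a pairwise independent fixed point with support $U$. Discard these too, for each of the finitely many $U$. Then $q^*$ is a single genotype, and Lemma \ref{lem:nash} applies.
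\end{proof}

Conversely, every strict Nash equilibrium with fitness greater than $(1-r)\max w$ is asymptotically stable, by the eigenvalues computed in Appendix \ref{app:zero}. So in the generic case these are exactly the limits whose regions of attraction have positive measure.

\section{Stable Polymorphism with Three Loci}\label{sec:three}

We return to the model \eqref{eq:T} with an arbitrary recombination scheme.

\subsection{Choosing the equilibrium first}

Let $q\in\Delta$ have support $G'$. Let $\mathsf M$ and $\mathsf F$ be independent parents with law $q$, and let $\mathsf C$ be their child. For $f:G'\to\Real$ define
\[
(Jf)(g)=\EE\big[f(\mathsf M)+f(\mathsf F)\,\big|\,\mathsf C=g\big],\qquad g\in G'.
\]
The conditioning event has positive probability, and $J$ maps constants to constants. Call $q$ \emph{attracting} if the map induced by $J$ on functions modulo constants has spectral radius less than one.

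\begin{lem}\label{lem:first}
Let $q$ be attracting. Put $w=q/R(q)$ on $G'$ and $w=0$ elsewhere. Every fitness landscape sufficiently close to $w$ has an asymptotically stable fixed point near $q$, whose support contains $G'$.
\end{lem}

\begin{proof}
With fitness $w$ we have $T(q)=q$, and $T$ takes values in the face spanned by $G'$. So the nonzero eigenvalues of the Jacobian at $q$ are those of its restriction to this face.

Replace $q$ by $q(1+\epsilon f)$, where $f$ has mean zero. To first order, the law of $(\mathsf M,\mathsf F)$ is multiplied by $1+\epsilon(f(\mathsf M)+f(\mathsf F))$. Hence $R(q)$ is multiplied by $1+\epsilon Jf$ on $G'$. Selection and normalization subtract a constant from $Jf$. Thus the Jacobian has spectral radius less than one.

In a suitable norm, $T$ is therefore a contraction of a small closed ball of $\Delta$ around $q$ into its relative interior. Since $T$ depends smoothly on the fitnesses, this remains true for all nearby landscapes.
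\end{proof}

We may take $q$ to be supported on a few alleles, and to have only one allele at all but three or four loci. The operator $J$ then involves only the scheme induced on those loci. So it is enough to construct attracting distributions on three or four loci.

\subsection{Sources and sinks}

Label the loci $X,1,\dots,n$, where $n\ge2$. Fix a positive distribution $x$ on the alleles of $X$. For functions of these alleles put $\ip{f}{f'}=\sum_ix(i)f(i)f'(i)$, and let $V=\{f:\ip{f}{1}=0\}$.

Each of the loci $1,\dots,n$ has a common allele, called $0$. A \emph{haplotype} $h$ is a choice of alleles at these $n$ loci. The haplotype $0$ is the \emph{resident}. A \emph{sink} is a haplotype with exactly one nonzero allele, and a \emph{source} is one with $n$ nonzero alleles. We write $s\to k$ if the source $s$ carries the nonzero allele of the sink $k$.

Choose some sinks and some sources. When $n=2$, we require that with each source $s=(s_1,s_2)$ we also choose its two sinks $s'=(s_1,0)$ and $s''=(0,s_2)$. For each chosen $h$ pick a number $Z_h>0$ and a positive function $\varphi_h=1+a_h$ with $a_h\in V$. For small $\delta>0$ define a distribution $q_\delta$, up to normalization, by
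\begin{equation}\label{eq:q}
q_\delta(i,0)=x(i),\qquad q_\delta(i,k)=\delta^2Z_k\,x(i)\varphi_k(i),\qquad q_\delta(i,s)=\delta^3Z_s\,x(i)\varphi_s(i).
\end{equation}
Here $k$ runs over the chosen sinks and $s$ over the chosen sources. All other genotypes have mass zero.

The recombination scheme enters through the following probabilities.
\begin{itemize}
\item $\alpha_h$: the locus $X$ and all loci where $h$ is nonzero come from the same parent.
\item $\beta_h$: the loci where $h$ is nonzero come from one parent, and $X$ from the other.
\item $\gamma_\ell$: the loci $X$ and $\ell$ come from one parent, and all remaining loci from the other.
\item $\gamma'_\ell$: the locus $\ell$ comes from one parent, and all remaining loci from the other.
\end{itemize}
Put $\psi_h=\alpha_h\varphi_h+\beta_h$ and $\Lambda_h=\ip{\varphi_h}{\psi_h}=\alpha_h+\beta_h+\alpha_h\ip{a_h}{a_h}$. Define
\[
\mu_{ks}=\frac{Z_s}{Z_k}\,\frac{\ip{\varphi_k}{\gamma_\ell\varphi_s+\gamma'_\ell}}{\Lambda_k},\qquad
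\sigma_s=\frac{Z_{s'}Z_{s''}}{Z_s}\,\frac{\ip{\varphi_s}{\gamma_1\varphi_{s'}+\gamma_2\varphi_{s''}}}{\Lambda_s},
\]
where $s\to k$ and $\ell$ is the locus at which $k$ is nonzero. When $n\ge3$ we set $\sigma_s=0$ instead.

\begin{lem}\label{lem:reduce}
Assume $\beta_h>0$ for all chosen $h$. Consider the following linear system in $\xi\in V$ and real variables $y_h$:
\begin{equation}\label{eq:sys}
\begin{aligned}
\dot\xi&=\sum_k\beta_kZ_k\,y_k\,a_k,\\
\dot y_k&=\frac{\beta_k}{\Lambda_k}\ip{a_k}{\xi}+\sum_{s\to k}\mu_{ks}\,(y_s-y_k),\\
\dot y_s&=\frac{\beta_s}{\Lambda_s}\ip{a_s}{\xi}+\sigma_s\,(y_{s'}+y_{s''}-y_s).
\end{aligned}
\end{equation}
If its matrix is Hurwitz, then $q_\delta$ is attracting for all sufficiently small $\delta>0$.
\end{lem}

\begin{proof}
We list the matings that produce each child. The weights are the probabilities computed from the unnormalized masses \eqref{eq:q} and divided by $x(i)$. Functions are evaluated at $i$.
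\[
\begin{array}{c|l|l|c}
\text{child}&\text{main mating}&\text{next matings}&\text{all others}\\ \hline
(i,0)&0\times0:\ \ 1&0\times k:\ \ \delta^2Z_k(\beta_k\varphi_k+\alpha_k)&O(\delta^3)\\
(i,k)&0\times k:\ \ \delta^2Z_k\psi_k&0\times s,\ s\to k:\ \ \delta^3Z_s(\gamma_\ell\varphi_s+\gamma'_\ell)&O(\delta^4)\\
(i,s)&0\times s:\ \ \delta^3Z_s\psi_s&s'\times s'':\ \ \delta^4Z_{s'}Z_{s''}(\gamma_1\varphi_{s'}+\gamma_2\varphi_{s''})&O(\delta^5)
\end{array}
\]
The mating $s'\times s''$ occurs only for $n=2$, because two sinks cannot supply three nonzero alleles. In a term containing $\varphi_h$, the allele $i$ comes from the parent of haplotype $h$. In the other terms it comes from a resident. The $X$-allele of the remaining parent is not transmitted, so it keeps the law it has within that parent's haplotype.

Write $f_h=f(\cdot,h)$. Since we work modulo constants, we may assume $f_0\in V$. Put $f_0=\delta\xi$ and use $(\xi,(f_h)_{h\ne0})$ as coordinates. The first row of the table gives
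\[
(Jf)_0=\delta\xi+\delta^2\sum_kZ_k\big(\beta_k\varphi_kf_k+\alpha_k\ip{\varphi_k}{f_k}\big)+O(\delta^3).
\]
To return to our normalization we subtract the constant $\ip{(Jf)_0}{1}=O(\delta^2)$ from $Jf$. The new value of $\xi$ is then
\begin{equation}\label{eq:xi}
\xi+\delta\sum_k\beta_kZ_k\big(\varphi_kf_k-\ip{\varphi_k}{f_k}\big)+O(\delta^2).
\end{equation}

For $h\ne0$, condition on the child $(i,h)$ and on the main mating. The expectation of $f(\mathsf M)+f(\mathsf F)$ is then the value at $i$ of
\[
N_hf_h+\delta\,\frac{\beta_h\xi}{\psi_h},\qquad\text{where}\quad N_hf_h=\frac{\alpha_h\varphi_hf_h+\beta_h\ip{\varphi_h}{f_h}}{\psi_h}.
\]
The other matings have conditional probability $O(\delta)$. So in our coordinates the induced map is a rational matrix function $J(\delta)$, regular at $\delta=0$, with $J(0)=\mathrm{Id}_V\oplus\bigoplus_hN_h$.

Each $N_h$ is a stochastic matrix with positive entries. Its stationary law is $x\varphi_h\psi_h/\Lambda_h$, because $\ip{\varphi_h\psi_h}{N_hf}=\ip{\varphi_h\psi_h}{f}$ for all $f$. By the Perron--Frobenius theorem, $1$ is a semisimple eigenvalue of $J(0)$ and all its other eigenvalues have modulus less than one. The eigenspace of $1$ consists of the vectors in which each $f_h$ is a constant $y_h$. The spectral projection keeps $\xi$ and averages each $f_h$ against its stationary law.

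On this eigenspace, the last two rows of the table give
\begin{align*}
(Jf)_k&=y_k+\frac{\delta}{\psi_k}\Big[\beta_k\xi+\sum_{s\to k}\frac{Z_s}{Z_k}(\gamma_\ell\varphi_s+\gamma'_\ell)(y_s-y_k)\Big]+O(\delta^2),\\
(Jf)_s&=y_s+\frac{\delta}{\psi_s}\Big[\beta_s\xi+\frac{Z_{s'}Z_{s''}}{Z_s}(\gamma_1\varphi_{s'}+\gamma_2\varphi_{s''})(y_{s'}+y_{s''}-y_s)\Big]+O(\delta^2),
\end{align*}
where the second term in the last bracket is absent for $n\ge3$. Average these against the stationary laws, using $\ip{\varphi_h}{\xi}=\ip{a_h}{\xi}$, and put $f_k=y_k$ in \eqref{eq:xi}. The coefficients of $\delta$ are exactly the right-hand sides of \eqref{eq:sys}.

By Theorem \ref{thm:kato}, the eigenvalues of $J(\delta)$ near $1$ are $1+\delta\nu+o(\delta)$ with $\operatorname{Re}\nu<0$. So they lie inside the unit circle for small $\delta>0$. The remaining eigenvalues do so by continuity.
\end{proof}

In both constructions below one sink relaxes very quickly. The next lemma lets us eliminate it.

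\begin{lem}\label{lem:fast}
Consider the system $\dot u=Mu+by$, $\dot y=\kappa(c^Tu-y)$, with $u\in\Real^d$ and $y\in\Real$, whose coefficients depend on a parameter $\eta$. Suppose that $(M,b,c)\to(M_0,b_0,c_0)$ and $\kappa\to+\infty$ as $\eta\to0$. If $M_0+b_0c_0^T$ is Hurwitz, then so is the matrix of the system for small $\eta$.
\end{lem}

\begin{proof}
The characteristic polynomial divided by $\kappa$ is
\[
\det\begin{pmatrix}t\,\mathrm{Id}-M&-b\\-c^T&1+t/\kappa\end{pmatrix}.
\]
Its coefficients converge to those of $\det(t\,\mathrm{Id}-M_0-b_0c_0^T)$. So $d$ eigenvalues converge to those of $M_0+b_0c_0^T$. The trace tends to $-\infty$, and hence so does the real part of the last eigenvalue.
\end{proof}

\subsection{The two constructions}

Take three loci with positive recombination fractions. For each of them, let $\rho$ be the probability that it comes from one parent and the other two from the other parent. Name the loci $X,A,B$ so that $\rho_X\ge\rho_A\ge\rho_B$. Then
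\[
r_{AB}=\rho_A+\rho_B,\qquad r_{XA}=\rho_X+\rho_A,\qquad r_{XB}=\rho_X+\rho_B .
\]
In particular $\rho_X>0$, and $r_{AB}<1$ is the smallest of the three fractions. With $A,B$ as the loci $1,2$, the constants are as follows.
\[
\begin{array}{l|c|c|c|c}
&\beta_h&\alpha_h+\beta_h&\gamma_\ell&\gamma'_\ell\\ \hline
\text{sink at }A&r_{XA}&1&\rho_B&\rho_A\\
\text{sink at }B&r_{XB}&1&\rho_A&\rho_B\\
\text{source}&\rho_X&1-r_{AB}&&
\end{array}
\]

\begin{lem}\label{lem:tri}
For every scheme on three loci with positive recombination fractions, there is an attracting distribution of full support, with three alleles at $X$, three at $A$ and two at $B$.
\end{lem}

\begin{proof}
Let $x$ be uniform on three alleles, so that $V$ is a plane. For $j=1,2$ take the source $s_j=(j,1)$ and the sink $k_j=(j,0)$. Take also the sink $k_0=(0,1)$. Put
\[
m_1=7,\quad m_2=13,\quad
\Gamma=\begin{pmatrix}2&1\\1&4\end{pmatrix},\quad
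K=\begin{pmatrix}225&\kappa_+\\ \kappa_-&-439\end{pmatrix},\quad
\kappa_\pm=-27\pm\sqrt{99519}.
\]
Since $\Gamma$ is positive definite, $V$ has a basis $e_1,e_2$ with $\ip{e_j}{e_l}=\Gamma_{jl}$. Define $d_1,d_2\in V$ by $m_j\ip{d_j}{e_l}=K_{jl}$. For small $\eta>0$ and $j=1,2$ set
\[
a_{k_j}=\frac{\eta\,e_j}{r_{XA}},\quad a_{s_j}=\frac{\eta\,(1-r_{AB})\,d_j}{\rho_X},\quad a_{k_0}=0,\qquad
Z_{k_j}=\frac1{\eta^2},\quad Z_{s_j}=\frac{m_j}{r_{AB}\,\eta^2},\quad Z_{k_0}=\eta .
\]
All $\varphi_h$ are positive for small $\eta$. As $\eta\to0$,
\[
\Lambda_{k_j}\to1,\qquad\Lambda_{s_j}\to1-r_{AB},\qquad\mu_{k_js_j}\to m_j,\qquad\sigma_{s_j}\to0,
\]
while $\mu_{k_0s_j}=m_j\eta^{-3}$. Substitute $\zeta=\eta\,\xi$ in \eqref{eq:sys}. Lemma \ref{lem:fast} applies with $y=y_{k_0}$ and $b_0=0$, and the limiting system is
\[
\dot\zeta=y_{k_1}e_1+y_{k_2}e_2,\qquad
\dot y_{k_j}=\ip{e_j}{\zeta}+m_j(y_{s_j}-y_{k_j}),\qquad
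\dot y_{s_j}=\ip{d_j}{\zeta}.
\]
Write $\zeta=\zeta_1e_1+\zeta_2e_2$. Then $y_{k_j}=\dot\zeta_j$, and the system is equivalent to
\[
\dddot\zeta_j+m_j\ddot\zeta_j=\sum_l\big(\Gamma_{jl}\dot\zeta_l+K_{jl}\zeta_l\big),\qquad j=1,2 .
\]
Since $\kappa_++\kappa_-=-54$ and $\kappa_+\kappa_-=-98790$, its characteristic polynomial is
\begin{align*}
&(t^3+7t^2-2t-225)(t^3+13t^2-4t+439)-(t^2-54t-98790)\\
&\qquad=t^6+20t^5+85t^4+160t^3+155t^2+76t+15\\
&\qquad=(t+15)(t+1)^5 .
\end{align*}
So \eqref{eq:sys} is Hurwitz for small $\eta$. Fix such an $\eta$ and apply Lemma \ref{lem:reduce}.
\end{proof}

\begin{lem}\label{lem:bi}
In each of the following cases there is an attracting distribution with exactly two alleles present at every locus:
\begin{enumerate}
\item[(i)] three loci whose recombination fractions are positive and not all equal;
\item[(ii)] four unlinked loci.
\end{enumerate}
\end{lem}

\begin{proof}
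Let $x$ be uniform on two alleles. Identify $V$ with $\Real$ through the function with values $\pm1$. Take the single source $s=(1,\dots,1)$ and its two sinks at the loci $1$ and $2$, which we call $A$ and $B$. In both cases all $\beta_h$ are positive, and $\gamma_\ell+\gamma'_\ell>0$ for $\ell=1,2$. In case (ii), for instance, $\beta_s=\gamma_\ell=\gamma'_\ell=1/8$.

Let $p,\tau\in(0,1)$ be constants to be chosen. For small $\eta>0$ set
\[
a_s=p,\qquad a_B=-p,\qquad a_A=\eta,\qquad Z_A=\frac{\tau}{\beta_A\,\eta},\qquad Z_B=\frac1{\beta_B\,p},
\]
and choose $Z_s$ so that $\mu_{As}=1$. As $\eta\to0$ we have $Z_A/Z_s\to\gamma_1+\gamma_1'$. Hence $Z_s\to\infty$ and $\mu_{Bs}\to\infty$. With $\chi=\beta_sp/\Lambda_s>0$, the system \eqref{eq:sys} is
\begin{align*}
\dot\xi&=\tau y_A-y_B,&\dot y_A&=O(\eta)\,\xi+y_s-y_A,\\
\dot y_s&=\chi\xi+\sigma_s(y_A+y_B-y_s),&\dot y_B&=O(1)\,\xi+\mu_{Bs}(y_s-y_B).
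\end{align*}
In case (ii), $\sigma_s=0$, and we put $\sigma=0$. In case (i), $\sigma_s$ converges to
\[
\sigma=\frac{r_{AB}\,(r_{AB}-\rho_Ap^2)}{r_{XB}\,p\,\Lambda_s}.
\]
By Lemma \ref{lem:fast} we may replace $y_B$ by $y_s$ and pass to the limit, which gives
\[
\dot\xi=\tau y_A-y_s,\qquad\dot y_A=y_s-y_A,\qquad\dot y_s=\chi\xi+\sigma y_A .
\]
The characteristic polynomial is $t^3+t^2+(\chi-\sigma)t+\chi(1-\tau)$. By the Routh--Hurwitz criterion, its roots have negative real parts exactly when $0<\chi(1-\tau)<\chi-\sigma$, that is, when $\sigma/\chi<\tau<1$.

In case (ii), take $p=\tau=1/2$. In case (i) we have $\rho_B<\rho_X$ and $r_{AB}\le r_{XB}$. So, as $p\to1$,
\[
\frac\sigma\chi=\frac{r_{AB}\,(r_{AB}-\rho_Ap^2)}{r_{XB}\,\rho_X\,p^2}\ \longrightarrow\ \frac{r_{AB}\,\rho_B}{r_{XB}\,\rho_X}<1 .
\]
Choose $p$ so that $\sigma/\chi<1$, then $\tau$ in $(\sigma/\chi,1)$, then $\eta$ small, and apply Lemma \ref{lem:reduce}.
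\end{proof}

\begin{thm}\label{thm:three}
Let $L\ge3$, and take any recombination scheme with $r_{ij}>0$ for all $i\ne j$. Assume one of the following:
\begin{enumerate}
\item[(a)] every locus has at least three alleles;
\item[(b)] every locus has at least two alleles, and the $r_{ij}$ are not all equal;
\item[(c)] every locus has at least two alleles, $L\ge4$, and the loci are unlinked.
\end{enumerate}
Then there is a nonempty open set of fitness landscapes for which the dynamics \eqref{eq:T} has an asymptotically stable fixed point with at least three polymorphic loci.
\end{thm}

\begin{proof}
In case (a), apply Lemma \ref{lem:tri} to any three loci. In case (b), some two pairs with a common locus have different recombination fractions; apply Lemma \ref{lem:bi}(i) to these three loci. In case (c), apply Lemma \ref{lem:bi}(ii) to any four loci. Fix one allele at each remaining locus. This gives an attracting distribution on $G$, and Lemma \ref{lem:first} provides the open set of landscapes.
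\end{proof}

\begin{remark}[Strength of selection]\label{rem:weak}
In the three-locus model of Lemma \ref{lem:tri}, the landscape is $w=q_\delta/R(q_\delta)$. As $\delta\to0$ it tends to $1$ on the resident and to $\varphi_h/\psi_h$ on each other haplotype $h$. As $\eta\to0$ the latter tends to $1$ on sinks and to $1/(1-r_{AB})$ on sources. So for every $\epsilon>0$, all $18$ genotypes coexist stably under some landscape with values in $[1-\epsilon,\ (1-r_{AB})^{-1}+\epsilon]$. If two of the loci are tightly linked, this is weak selection.
\end{remark}

\begin{remark}[Many polymorphic loci]
By symmetry, $J/2$ is the Markov kernel from a child to its mother. So $q$ is attracting exactly when all eigenvalues of this kernel, apart from one copy of $1$, have modulus less than $1/2$. For unlinked loci, the kernel of a product of distributions on disjoint sets of loci is the tensor product of their kernels. Hence products of attracting distributions are attracting. By Lemma \ref{lem:bi}(ii), constant selection can keep $4m$ unlinked biallelic loci polymorphic, for every $m$.
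\end{remark}

\section{Conclusion}

With two loci, constant haploid selection generically eliminates diversity, whatever the linkage. This extends the theorem of \cite{MPP} from the replicator approximation to the exact model. With three or more loci the conclusion fails, for every recombination scheme without complete linkage. Theorem \ref{thm:two}(b) shows that it survives, for any number of loci, when alleles are reshuffled independently. The counterexamples thus depend on the fact that a child inherits blocks of genes from only two parents.

Two questions remain. First, we have not determined whether two alleles per locus suffice for every scheme whose recombination fractions are all equal. The main undecided case is that of three unlinked biallelic loci. Second, our equilibria are constructed by perturbation. One locus has nearly uniform allele frequencies, but the minor alleles at the other loci are rare, and we give no estimate of the size of the open set of landscapes. It would be interesting to know how common stable polymorphism is in a random haploid landscape.

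\appendix

\section{Proof of Theorem \ref{thm:zero}}\label{app:zero}

We do not show that $T$ is a diffeomorphism. Instead we use the cone argument behind the center-stable manifold theorem, which does not need invertibility.

\medskip
\noindent\textbf{The state space.} For $r<1$ put $\Omega=\Delta$ and $F=T$. For $r=1$ we have $T=\iota\circ m$. Here $m$ sends $q$ to its tuple of marginals, and $\iota$ forms their product and applies selection. In that case let $\Omega$ be the product of the simplices on $S_1,\dots,S_L$, and let $F=m\circ\iota$. The Jacobians of $F$ and $T$ have the same nonzero eigenvalues at corresponding fixed points. The affine surjection $m$ pulls null sets back to null sets. So in both cases it suffices to prove the theorem for $F$, which is a rational map defined near $\Omega$.

\medskip
\noindent\textbf{Preimages of null sets are null.} Consider the vertex of $\Delta$ at a genotype $g^*$, and order the other genotypes by Hamming distance from $g^*$. To first order, recombination turns a mutant $g$ into itself with weight $1-r$, and into each of its single-locus components with weight $r$. So the Jacobian of $T$ at this vertex is triangular. Its diagonal entries are $w(g)/w(g^*)$ for $g$ at distance one, and $(1-r)w(g)/w(g^*)$ for the other $g$. For $r=1$ the Jacobian of $F$ has only the entries of the first kind.

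In both cases the Jacobian determinant of $F$ is a rational function that is not identically zero. Thus $F$ is a local diffeomorphism outside a closed null set, and preimages of null sets are null.

\medskip
\noindent\textbf{Trapped orbits form a null set.} Let $M$ be the Jacobian at a linearly unstable fixed point. Split the tangent space as $E^u\oplus E^{cs}$, according to whether the eigenvalues have modulus greater than one or not. Choose norms and constants $a>b>1$ such that $|Mu|\ge a|u|$ on $E^u$ and $|Mv|\le b|v|$ on $E^{cs}$. Use the maximum norm on the sum. On a small closed ball $U$ around the fixed point, $F-M$ is $\epsilon$-Lipschitz, where $a-\epsilon>b+\epsilon$.

Suppose two orbits stay in $U$ forever, and their difference $(u,v)$ satisfies $|u|\ge|v|$ at some time. Then the next difference $(u',v')$ satisfies
\[
|u'|\ge(a-\epsilon)|u|\ge(b+\epsilon)|u|\ge|v'| .
\]
By induction $|u|$ grows geometrically, which forces $u=0$. So the compact set $Y_U$ of points of $\Omega$ whose orbits stay in $U$ meets each translate of $E^u$ at most once. By Fubini's theorem it is null.

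\medskip
\noindent\textbf{The union bound.} By Lindel\"of's lemma, the interiors of countably many such balls $U_1,U_2,\dots$ cover all linearly unstable fixed points. An orbit that converges to one of these points eventually stays in some $U_j$. Its initial condition therefore lies in $\bigcup_{j}\bigcup_{t\ge0}F^{-t}(Y_{U_j})$, which is a countable union of null sets. \qed

\end{document}
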